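\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Optimal Matrix Rounding in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A real $m\times n$ matrix can be rounded in time $O(mn)$ so that the error is at most $mn/(mn+1)$ in every initial interval of a row or column and in the grand total. The runtime is optimal, and so is the error bound, for every $m$ and $n$. This improves the algorithm of Doerr, Friedrich, Klein and Osbild, which needs time $O(mn\log(mn))$ for errors less than one. We also compute unbiased roundings in time $O(mn)$, for arbitrary real entries. For arbitrary intervals, where the best possible error was known to lie between $1.5$ and $2$, we show that it is $2$.

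Finally, we round any circulation on $M$ arcs in expected time $O(M\log\log\log M)$, instead of $O(M\log M)$. This speeds up the rounding of sparse matrices and Knuth's two-way rounding.
\end{abstract}

\section{Introduction}

We study how fast, and how accurately, a matrix can be rounded if sums of consecutive entries in its rows and columns are to be preserved.

We write $[a..b]$ for the set of integers between $a$ and $b$, and $\{x\}$ for the fractional part of $x$. Doerr, Friedrich, Klein and Osbild~\cite{DFKO} showed that an $m\times n$ matrix can be rounded in time $O(mn\log(mn))$ with errors less than one in all initial intervals of rows and columns and in the grand total. Our main result is the best possible form of their theorem.

\begin{theorem}\label{tmain}
For every $X\in[0,1)^{m\times n}$, a matrix $Y\in\{0,1\}^{m\times n}$ with
\begin{align}
\forall b\in[1..n],\ i\in[1..m]:\quad&\bigg|\sum_{j=1}^b(x_{ij}-y_{ij})\bigg|\le\frac{mn}{mn+1},\label{erow}\\
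\forall b\in[1..m],\ j\in[1..n]:\quad&\bigg|\sum_{i=1}^b(x_{ij}-y_{ij})\bigg|\le\frac{mn}{mn+1},\label{ecol}\\
&\bigg|\sum_{i=1}^m\sum_{j=1}^n(x_{ij}-y_{ij})\bigg|\le\frac{mn}{mn+1}\label{etot}
\end{align}
can be computed deterministically in time $O(mn)$. For all $m$ and $n$ there is an $X$ for which no integer matrix satisfies \eqref{erow} and \eqref{ecol} with a smaller bound.
\end{theorem}

Arithmetic operations have unit cost. The algorithm only adds, subtracts and compares values. If the entries have a common denominator $q$, then $O(\log(qmn))$ bits per number suffice.

\subsection{Controlled Rounding and Flow Rounding}

Roundings that respect the row and column totals go back to Bacharach~\cite{Bach}, Baranyai~\cite{Bar}, and Causey, Cox and Ernst~\cite{CCE}. In statistics they are called controlled roundings and serve to protect confidential tables. A linear-time algorithm with weaker guarantees, and none for initial intervals of columns, is given in~\cite{DFKO05}.

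All these problems ask to round a fractional flow. This can be done bit by bit~\cite{GK,Cohen} or by cancelling cycles with dynamic trees~\cite{ST}. The best general bound we know of is $O(M\log(V^2/M))$ for $V$ vertices and $M$ arcs, due to Kang and Payor~\cite{KP}. The network that encodes initial intervals has $\Theta(mn)$ vertices and arcs, so this again gives $O(mn\log(mn))$. We remove the logarithm by cancelling cycles in an order borrowed from nested dissection~\cite{George}.

The existence of a rounding with error $mn/(mn+1)$ follows from Doerr's theorem on totally unimodular matrices~\cite{DoerrTU}, which extends a result of Knuth~\cite{Knuth}. What is new in Theorem~\ref{tmain} is the runtime and the sharpness for every shape of matrix.

\subsection{Unbiased Rounding}

In statistical applications, rounding should not introduce a systematic error.

\begin{definition}
A random variable $y$ is a \emph{randomized rounding} of $x\in\R$, written $y\approx x$, if $y\in\{\lfloor x\rfloor,\lceil x\rceil\}$ and $E(y)=x$.
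\end{definition}

Roundings that are unbiased in all entries and initial intervals are computed in~\cite{DFKO} in time $O(mn\ell)$ for entries with $\ell$ binary digits. Doerr and Klein~\cite{DK} need expected time $O(mn\sum_i q_i^2)$ for entries with common denominator $\prod_i q_i$. We need no assumption on the entries.

\begin{theorem}\label{tunbiased}
For every $X\in[0,1)^{m\times n}$, one can compute in time $O(mn)$, using $O(mn)$ tosses of biased coins, a random $Y\in\{0,1\}^{m\times n}$ such that
\[
\sum_{(i,j)\in S}y_{ij}\approx\sum_{(i,j)\in S}x_{ij}
\]
whenever $S$ is a single cell, an initial interval of a row or column, or the whole matrix.
\end{theorem}

\subsection{Arbitrary Intervals}

Every interval is a difference of two initial ones, so these roundings have error less than two in all intervals of rows and columns. The lower bound quoted in~\cite{DFKO} is $1.5$, from~\cite{DFKO05}. We close this gap.

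\begin{theorem}\label{ttwo}
Let $k\ge2$ be even and $m,n\ge k^{6k+1}$. There is an $X\in[0,1)^{m\times n}$ such that every $Y\in\Z^{m\times n}$ has error at least $2-4/k^2$ in some interval of a row or column.
\end{theorem}

For $n\times n$ matrices this is $2-O((\log\log n/\log n)^2)$. We do not claim that the lower order term is sharp.

\subsection{Sparse Matrices and Two-way Rounding}

The proof of Theorem~\ref{tmain} uses the geometry of the grid, which is lost if only the non-zero entries are listed. For this case we give a second algorithm, which works in every network.

\begin{definition}
A \emph{rounding} of a circulation $f$ is a circulation $g$ with $g_e\in\{\lfloor f_e\rfloor,\lceil f_e\rceil\}$ for all arcs $e$. A random rounding is \emph{unbiased} if $E(g)=f$.
\end{definition}

\begin{theorem}\label{tflow}
A rounding of a circulation on $M$ arcs can be computed in expected time $O(M\log\log\log M)$. If the values have a common denominator of size $M^{O(1)}$, the rounding can be made unbiased.
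\end{theorem}

To our knowledge, no bound $o(M\log M)$ was known for general sparse networks. On dense ones, linear time is achieved in~\cite{KP} and, for the related task of finding a perfect matching in the support of a doubly stochastic matrix, in~\cite{GKK}.

In Knuth's two-way rounding problem~\cite{Knuth}, $N$ numbers are to be rounded so that the initial sums in two given orders have small errors. Knuth showed that $N/(N+1)$ is the optimal bound and gave an algorithm with quadratic worst-case runtime.

\begin{corollary}\label{csparse}
Let $X\in[0,1)^{m\times n}$ have $N$ non-zero entries, given as ordered lists for the non-empty rows and columns. These entries can be rounded in expected time $O(N\log\log\log N)$ so that the errors in \eqref{erow}--\eqref{etot} are at most $N/(N+1)$. The same bounds hold for the two-way rounding of $N$ numbers.
\end{corollary}

We leave open whether time $O(N)$ is possible here.

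\section{Preliminaries}\label{sprelim}

In this section we translate the problem into one about circulations. We then show that a few large errors can be repaired quickly.

Graphs are directed and may have parallel arcs. Paths, cycles, forests and degrees refer to the underlying undirected graph. Given values on the arcs, the \emph{excess} of a vertex is its inflow minus its outflow. A \emph{circulation} has excess zero everywhere.

Let $N$ be the number of cells of $X$. The graph $G_X$ has vertices $s$ and $t$, and two vertices $r_p,c_p$ for each cell $p$. Each cell $p$ owns three arcs.
\begin{itemize}
\item The arc $(r_{p'},r_p)$ carries the sum of the initial row interval ending in $p$. Here $p'$ is the next cell in the row, and $r_{p'}$ means $s$ if there is none.
\item The arc $(r_p,c_p)$ carries $x_p$.
\item The arc $(c_p,c_{p''})$ carries the sum of the initial column interval ending in $p$. Here $p''$ is the next cell in the column, and $c_{p''}$ means $t$ if there is none.
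\end{itemize}
One further arc $(t,s)$ carries the grand total. The graph is connected and has $2N+2$ vertices and $3N+1$ arcs. The values form a circulation $f$. Conversely, by flow conservation, every circulation arises in this way from its values on the arcs $(r_p,c_p)$. Hence it suffices to round $f$.

Put $\delta=1/(N+1)$. An arc $e$ is \emph{bad} for a rounding $g$ if $|g_e-f_e|>1-\delta$.

\begin{lemma}\label{lrepair}
From a rounding of $f$ with $k$ bad arcs, a rounding without bad arcs can be computed in time $O((k+1)N)$.
\end{lemma}

\begin{proof}
Let the error of an arc $e$ be $g_e-f_e$ when it is traversed forward, and $f_e-g_e$ when it is traversed backward. Call a traversal \emph{open} if its error is at most $-\delta$. Sending one more unit along an open traversal leaves an error in $(0,1-\delta]$.

A bad arc $e$ has a traversal, say from $v$ to $w$, with error less than $-(1-\delta)$. This traversal is open and the opposite one is not. Let $S$ be the set of vertices reachable from $w$ by open traversals. We claim that $v\in S$.

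Otherwise, let $S'$ be the component of $G_X-S$ containing $v$. The set $S$ is connected and adjacent to every component of $G_X-S$. Hence both $S'$ and its complement are connected. Spanning trees of the two have $2N$ arcs together, so at most $N+1$ arcs join $S'$ to its complement. Traverse these arcs into $S'$. All these traversals start in $S$, so none is open, and each has error greater than $-\delta$. The one along $e$ has error greater than $1-\delta$. The sum of the errors thus exceeds $1-\delta-N\delta=0$. This is impossible, as $g-f$ is a circulation.

A graph search therefore finds a cycle of open traversals through $e$ in time $O(N)$. Sending one unit around it gives a rounding in which no arc of the cycle is bad, and changes no other arc. We do this at most $k$ times.
\end{proof}

\section{Blockwise Rounding}\label{sblock}

In this section we prove the algorithmic part of Theorem~\ref{tmain}. Once the cycles inside a block of the matrix have been cancelled, what remains of the block can be stored in space proportional to its perimeter. Larger blocks are then cheap to process.

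\subsection{The Cycle Cancelling Method}

A \emph{state} is a graph with a value $h_e\in(0,1)$ and a cost $\omega_e$ on each arc, such that all excesses are integers. A \emph{solution} is a vector $y$ of zeros and ones with the same excesses. Its \emph{loss} is $\sum_e\omega_e(y_e-h_e)$. The non-zero fractional parts of $f$ form a state, whose solutions correspond to the roundings of $f$. Note that a state has no vertex of degree one.

We simplify states by two operations.

\emph{Cancelling.} Let $\sigma$ be the signed incidence vector of a cycle. Let $a,b>0$ be maximal such that $h+a\sigma$ and $h-b\sigma$ have all values in $[0,1]$. Replace $h$ by one of these two vectors, chosen so that $\sum_e\omega_eh_e$ does not increase. At least one arc gets the value $0$ or $1$. Record the values of all such arcs and delete them. A solution of the new state, together with the recorded values, is a solution of the old state with no larger loss.

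\emph{Merging.} An arc may be reversed if $h_e,\omega_e,y_e$ are replaced by $1-h_e,-\omega_e,1-y_e$. This preserves solutions and their losses. Let $v$ have degree two. After a reversal, if needed, its arcs are $(v',v)$ and $(v,v'')$. Their values differ by an integer and hence agree. Replace them by one arc $(v',v'')$ with this value and the sum of the two costs. Copying the solution on the new arc to both old arcs gives a solution of the old state with the same loss.

If these operations lead to the empty state, then undoing them yields a solution of the first state with loss at most zero. Undoing takes constant time per deleted arc and per merge.

We use the following known implementation of cancelling.

\begin{lemma}[{\cite[Section 4]{KP}, based on \cite{ST}}]\label{ldyn}
Given a set $A$ of $k$ arcs, one can cancel cycles within $A$ until its remaining arcs form a forest, in time $O(k\log(k+1))$. The choice between the two directions may depend on $a$, $b$ and the cost of the cycle.
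\end{lemma}

That algorithm inserts the arcs one at a time into a dynamic forest. When an arc closes a cycle, path queries give $a$, $b$ and the cost, and a path update changes the values. The arcs that become integral are then removed. Each arc is inserted and removed at most once, and no property of the excesses is needed.

\subsection{Reducing a Block}

\begin{lemma}\label{lreduce}
Let $A$ be a set of $k$ arcs of a state. Let $B$ contain all vertices that are incident both with $A$ and with an arc outside $A$. By cancelling and merging within $A$, one can replace $A$ by at most $2|B|$ arcs in time $O(k\log(k+1))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ldyn}, and then merge at all vertices of the forest that have degree two and are not in $B$. The result is still a forest. Any of its vertices outside $B$ has all its arcs in the forest, and therefore has degree at least three. So all leaves lie in $B$. A forest has at least as many leaves as vertices of degree three or more. Hence there are at most $2|B|$ non-isolated vertices, and at most that many arcs.
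\end{proof}

\subsection{Final Result}

\begin{lemma}\label{llinear}
The state given by $f$ can be reduced to the empty state in time $O(mn)$. In particular, for any costs $\omega$, a rounding $g$ of $f$ with $\sum_e\omega_e(g_e-f_e)\le0$ can be computed in time $O(mn)$.
\end{lemma}

\begin{proof}
By symmetry, assume $m\le n$. For $k\in[0..\lceil\log_2n\rceil]$, partition the matrix into aligned \emph{blocks of level $k$} with $2^k$ rows and columns, truncated at the border. Put $w_k=\min\{2^k,m\}$. The number of blocks of level $k$ is
\[
\Big\lceil\frac m{2^k}\Big\rceil\Big\lceil\frac n{2^k}\Big\rceil\le\frac{2m}{w_k}\cdot\frac{3n}{2^k}.
\]

For a block $Q$, let $B(Q)$ be the set of vertices of $G_X$ incident both with an arc owned by a cell of $Q$ and with some other arc. Each row and each column of $Q$ contributes at most two such vertices, one at either end. If $2^k\ge m$, the columns of $Q$ are complete and contribute only $t$. In both cases $|B(Q)|\le4w_k$.

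Process the levels in increasing order. A block of level $0$ receives the at most three non-integral arcs of its cell. A block of a higher level receives the arcs left by its at most four subblocks. Apply Lemma~\ref{lreduce} to these arcs with $B=B(Q)$. This is allowed, because the operations never enlarge the set of vertices touched by the arcs of a block. Each block of level $k$ leaves at most $8w_k$ arcs, and hence receives at most $32w_k$. It takes time $O((k+1)w_k)$, so the total is
\[
O\bigg(mn\sum_{k\ge0}\frac{k+1}{2^k}\bigg)=O(mn).
\]
In the end at most $8m+1$ arcs remain, counting $(t,s)$. Lemma~\ref{lreduce} with $B=\emptyset$ removes them in time $O(m\log(m+1))=O(mn)$.
\end{proof}

It remains to choose the costs.

\begin{proof}[Proof of Theorem~\ref{tmain}, upper bound]
Let $N=mn$. Put $\omega_e=1$ if $0<\{f_e\}<\delta$, put $\omega_e=-1$ if $\{f_e\}>1-\delta$, and put $\omega_e=0$ otherwise. Only arcs with $\omega_e\ne0$ can be bad. For such an arc, let $d_e<\delta$ be the distance from $f_e$ to the nearest integer. Then $\omega_e(g_e-f_e)+d_e$ is $1$ if $e$ is bad, and $0$ if not. The number of bad arcs in the rounding from Lemma~\ref{llinear} is therefore at most
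\[
\sum_{e:\,\omega_e\neq0}d_e\le\frac{3N+1}{N+1}<3.
\]
Lemma~\ref{lrepair} removes them in time $O(mn)$. The values on the arcs $(r_p,c_p)$ now form the required matrix $Y$.
\end{proof}

The matching lower bound is proved in Section~\ref{slower}.

\section{Unbiased Rounding}

To obtain an unbiased rounding, we choose the direction of each cancellation at random, as in Cox~\cite{Cox}, Gandhi et al.~\cite{GKPS} and~\cite{KP}.

\begin{proof}[Proof of Theorem~\ref{tunbiased}]
Run the reduction of Lemma~\ref{llinear}, but move to $h+a\sigma$ with probability $b/(a+b)$ and to $h-b\sigma$ otherwise. The time bound holds for every sequence of choices.

We claim that for each state $h$ that is reached, the solution eventually obtained for it has conditional expectation $h$. This follows by induction from the empty state backward. A merge preserves the claim, since undoing it only copies or complements a value. A cancellation preserves it, since the expected change of $h$ is $\frac{b}{a+b}a\sigma-\frac{a}{a+b}b\sigma=0$.

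Thus the output is a rounding $g$ of $f$ with $E(g)=f$. Every sum in the theorem is the value of an arc of $G_X$.
\end{proof}

\section{Rounding in Arbitrary Networks}

In this section we prove Theorem~\ref{tflow}. Bitwise rounding~\cite{GK,BS,Cohen,DFKO} spends linear time on each binary digit. We show that the arcs of a spanning forest need not be paid for, and that the other arcs can first be shortened to a constant number of significant digits on average.

Assume for now that the values have a common denominator $M^{O(1)}$. As before, we pass to the non-zero fractional parts $h_e$, which have integral excesses. Let $u_e$ be the largest power of two not exceeding $\min\{h_e,1-h_e\}$. There are $O(\log M)$ different values $u_e$. Bucket sort and Kruskal's algorithm give a spanning forest $T$ of maximum $u$-weight in time $O(M\alpha(M))$, where $\alpha$ is the inverse Ackermann function. The arcs outside $T$ are called \emph{chords}. By maximality,
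\begin{equation}\label{emax}
u_\tau\ge u_e\quad\text{for every arc $\tau$ on the cycle that a chord $e$ closes in $T$.}
\end{equation}

Root the trees of $T$ and number the vertices in preorder. In linear time, prepare $T$ for constant-time lowest common ancestor queries~\cite{HT}. A set $A$ of chords is always stored as the list of its $2|A|$ ends, sorted in preorder. Distributing a set into buckets and merging two sets preserve this form in linear time.

A vector $z$ on a set of chords, taken to be zero on all other chords, extends to a unique circulation $\hat z$. We use the norm $\|z\|=\max_e|\hat z_e|$, where the maximum is over all arcs. Give the head of a chord $e$ the weight $z_e$ and its tail the weight $-z_e$. For $\tau\in T$, the value $\hat z_\tau$ is, up to sign, the total weight of the ends below $\tau$. These ends form an interval of the sorted list.

We change $h$ only by adding circulations $\hat z$. We store only the values on the chords, and recover those on $T$ at the very end.

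\subsection{Chords of Equal Value}

The first lemma is a version for forests of the pairing argument used for half-integral matrices in~\cite{DFKO}.

\begin{lemma}\label{lpair}
For a set $A$ of chords, a vector $\chi\in\{-1,1\}^A$ with $\|\chi\|\le1$ can be computed in time $O(|A|)$.
\end{lemma}

\begin{proof}
Compress $T$ to the vertices that carry an end of $A$ or are the lowest common ancestor of two consecutive ends. One scan of the sorted list with a stack builds this forest in time $O(|A|)$. Work from the leaves upward. At each vertex, pair up the ends located there and those handed up by the children, and hand at most one to the parent. Every tree contains an even number of ends, so all get paired.

The paths in $T$ between partners are arc-disjoint. Together with $A$ they form arc-disjoint closed trails. Send one unit along each trail and let $\chi$ be the resulting values on $A$. To find $\chi$, it suffices to follow chords and partners alternately.
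\end{proof}

\begin{lemma}\label{lhalve}
For a set $A$ of chords and an integer $r\ge1$, one can compute in time $O(|A|)$ a vector $z\in\Z^A$ with $\|z\|\le2^r$ and $z_e=1$ for all but at most $2^{-r}|A|$ chords of $A$.
\end{lemma}

\begin{proof}
Put $A_0=A$. Apply Lemma~\ref{lpair} to $A_j$ to get $\chi_j$, and let $A_{j+1}$ be the set where $\chi_j=-1$. Negating $\chi_j$ if necessary, we have $|A_{j+1}|\le|A_j|/2$. Since $\chi_j=\one_{A_j}-2\cdot\one_{A_{j+1}}$, the vector $z=\sum_{j<r}2^j\chi_j=\one_A-2^r\one_{A_r}$ is as required.
\end{proof}

\subsection{Chords of Arbitrary Value}

We now look for a small circulation that takes prescribed values on many chords. A polylogarithmic bound can be obtained from approximate maximum flows. Peng~\cite{Peng} showed the following for some constant $c\ge1$. Given a connected undirected graph with $\mu$ edges of unit capacity and demands summing to zero, one can compute in time $O(\mu\log^c\mu)$, with high probability, a flow that meets the demands and whose largest absolute value is at most twice the minimum possible. We apply this to a random sample of the chords, in the spirit of cut sampling~\cite{Karger} and ultrasparsifiers~\cite{SpT}.

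\begin{lemma}\label{lsample}
There are constants $a_0$ and $d$ with the following property. For a set $A$ of $a\ge a_0$ chords and $\xi\in[0,1)^A$, one can compute in expected time $O(a)$ a vector $z\in\R^A$ with $\|z\|\le\log^da$ and $z_e=\xi_e$ for all but at most $a/4$ chords of $A$.
\end{lemma}

\begin{proof}
Let $k=\lceil\log^ca\rceil$. Cut the sorted list of ends into consecutive groups of $k$, the last one possibly smaller. Regard the chords as arcs between groups, and let the demand of a group be its excess under $\xi$. Put each chord into a set $R$ independently with probability $1/k$. Let $H$ be the undirected graph on the groups that consists of $R$ and a path through the groups in their order.

Consider a non-empty proper subset $S$ of the groups. Suppose its cut contains $p(S)\ge1$ edges of the path and $a(S)$ chords, of which $r(S)$ lie in $R$. If $a(S)\ge24k\,p(S)\ln a$, the Chernoff bound gives
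\[
\Pr\big(r(S)<a(S)/(2k)\big)\le e^{-a(S)/(8k)}\le a^{-3p(S)}.
\]
At most $2a^p$ sets have $p(S)=p$. So with probability $1-o(1)$ we have $|R|\le2a/k$ and
\[
a(S)\le24k\ln a\cdot\big(p(S)+r(S)\big)\quad\text{for all }S.
\]
The total demand of $S$ is at most $a(S)$ in absolute value. By the max-flow min-cut theorem, the demands can then be met in $H$ with all values bounded by $24k\ln a$. As $H$ has $O(a/k)$ edges, Peng's algorithm finds in time $O(a)$ a flow $\eta$ that meets them and is bounded by $\Lambda=48k\ln a$.

Put $z=\xi-\eta$ on $R$ and $z=\xi$ on $A\setminus R$. Under $z$, the total weight of the first $j$ groups is zero or, up to sign, the value of $\eta$ on one edge of the path. Any interval of the list consists of consecutive groups and at most $2k$ further ends. Its weight is therefore at most $2\Lambda+2k(\Lambda+1)$ in absolute value. Truncating $\eta$ on $R$ to $\lceil\log_2a\rceil$ binary places adds at most $1$.

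With $d=2c+2$ and $a_0$ large, all intervals thus have absolute weight at most $\log^da$, and $|R|\le a/4$. These two conditions imply the claim. They can be checked in time $O(a)$ using prefix sums. If the check fails, we start again.
\end{proof}

To get a constant bound, we use Lemma~\ref{lsample} only for the late digits of $\xi$. The early digits are treated in batches of geometrically growing length.

\begin{lemma}\label{lthin}
There is a constant $K$, a power of two, with the following property. For a set $A$ of chords and $\xi\in[0,1)^A$, one can compute in expected time $O(|A|\log\log\log M)$ a vector $z\in\R^A$ with $\|z\|\le K$ and $z_e=\xi_e$ for at least half of the chords of $A$.
\end{lemma}

\begin{proof}
Let $a=|A|$. If $a<a_0$, take $z=\xi$, which has norm at most $a_0$. Otherwise put $b_0=0$ and $b_{i+1}=\lfloor3b_i/2\rfloor+1$. Let $j$ be minimal with $2^{b_j}\ge\log^da$. Then $j=O(\log\log\log a)$ and $2^{b_j}=O(a)$. Write
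\[
\xi=\sum_{i<j}\xi^{(i)}+2^{-b_j}\xi',
\]
where $\xi^{(i)}$ consists of the binary digits in positions $b_i+1,\dots,b_{i+1}$, and $\xi'\in[0,1)^A$.

The vector $\xi^{(i)}$ takes at most $2^{b_{i+1}-b_i}$ values, each less than $2^{-b_i}$. Distribute the chords into buckets by these values. Apply Lemma~\ref{lhalve} with $r=i+3$ to each bucket, multiply the result by the value of the bucket, and sum over the buckets. In time $O(a)$ this gives a vector $z^{(i)}$ that differs from $\xi^{(i)}$ on at most $2^{-i-3}a$ chords and satisfies
\[
\|z^{(i)}\|\le2^{b_{i+1}-b_i}\cdot2^{-b_i}\cdot2^{i+3}\le2^{i+4-b_i/2}.
\]

Let $z'$ be the result of Lemma~\ref{lsample} for $\xi'$, and put $z=\sum_{i<j}z^{(i)}+2^{-b_j}z'$. Then $z$ differs from $\xi$ on at most $a/4+a/4$ chords. Moreover, $\|z\|\le1+\sum_{i\ge0}2^{i+4-b_i/2}$. This series converges, since $b_i$ grows exponentially.
\end{proof}

\subsection{Final Result}

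\begin{proof}[Proof of Theorem~\ref{tflow}]
The algorithm has two phases. In both, each step adds or subtracts a circulation according to a fresh fair coin. We shall see that all values stay in $[0,1]$. They therefore form a bounded martingale, and the result is unbiased.

\emph{Phase 1: shortening the chords.} For each value $u$, let $A_0$ be the set of chords with $u_e=u$. Perform rounds $i=0,1,\dots$ until $A_i$ is empty. In round $i$, put $\gamma=2^{-i}u/(8K)$ and apply Lemma~\ref{lthin} to $\xi_e=\{h_e/\gamma\}$, $e\in A_i$, using the current values. Replace $h$ by $h\pm\gamma\hat z$. Let $A_{i+1}$ consist of the chords of $A_i$ whose value is not a multiple of $\gamma$. For the other chords of $A_i$, put $\gamma_e=\gamma$ and $\ell_e=\log_2(u_e/\gamma_e)$. Their values do not change again in this phase.

The rounds for $u$ change any arc by at most $\sum_i2^{-i}u/8=u/4$ in total. By~\eqref{emax}, they affect only arcs $e$ with $u_e\ge u$. So the whole phase changes each arc $e$ by at most $u_e/2$, and all values stay in $(0,1)$.

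If the minus sign is chosen, at least half of $A_i$ drops out. Hence $E(|A_i|)\le(3/4)^i|A_0|$. It follows that the phase takes expected time $O(M\log\log\log M)$ and that $E(\sum_e\ell_e)=O(M)$.

\emph{Phase 2: bitwise rounding.} Let $\gamma$ run through the powers of two from $\min_e\gamma_e$ up to $1/2$. At the start of step $\gamma$, all chords carry multiples of $\gamma$. Since the excesses are integers, so do the arcs of $T$. Apply Lemma~\ref{lpair} to the chords for which $h_e/\gamma$ is odd, and replace $h$ by $h\pm\gamma\hat\chi$.

Before this replacement, the integer vector $h/\gamma+\hat\chi$ has even excesses and is even on all chords. Hence it is even on $T$ as well. Thus $\hat\chi_e=\pm1$ where $h_e/\gamma$ is odd, and $\hat\chi_e=0$ elsewhere. All new values are therefore multiples of $2\gamma$ in $[0,1]$. After the last step they are integers.

Call a chord \emph{active} in step $\gamma$ if $\gamma_e\le\gamma$ and its value is not yet an integer. Only active chords can be odd. We distribute the chords by $\gamma_e$ once. In each step we merge the new bucket into the list of active chords and discard those that have become integral. A step then takes time proportional to the number of active chords, plus a constant. There are $O(\log M+\max_e\ell_e)$ steps.

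A chord $e$ is active in at most $\ell_e+1$ steps with $\gamma\le u_e$. Now fix $\gamma>u_e$. Suppose the original value of $e$ was at most $1/2$; the other case is symmetric. At the start of step $\gamma$, its value has expectation less than $2u_e$, and it is at least $\gamma$ if $e$ is active. By Markov's inequality, $e$ is active with probability at most $2u_e/\gamma$. These probabilities sum to at most $2$. Hence Phase~2 takes expected time $O(M)$.

The numbers stored for a chord $e$ have $O(\log M+\ell_e)$ bits. Because $E(|A_i|)$ decays geometrically, the time bounds also hold with words of $O(\log M)$ bits.

\emph{Arbitrary real values.} Given any circulation $f$, truncate its values outside some spanning forest to multiples of $1/(4M^2)$, and extend them to a circulation $\tilde f$. Then $|\tilde f_e-f_e|\le1/(4M)$ for all $e$. Compute an unbiased rounding $g$ of $\tilde f$. For every integer $y$,
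\begin{equation}\label{eprob}
\Pr(g_e=y)=\max\{0,1-|y-\tilde f_e|\}\le\max\{0,1-|y-f_e|\}+\frac1{4M}.
\end{equation}
Each $g_e$ takes at most two values, so it lies outside $\{\lfloor f_e\rfloor,\lceil f_e\rceil\}$ with probability at most $1/(2M)$. Thus $g$ is a rounding of $f$ with probability at least $1/2$. We repeat until it is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{csparse}]
Section~\ref{sprelim} uses only that the $N$ cells are partitioned into ordered rows and into ordered columns. It applies to the non-zero cells of a matrix. It also applies to two-way rounding, with one order as the only row and the other as the only column.

Apply the last part of the previous proof with $M=3N+1$. By~\eqref{eprob}, an arc has error greater than $1-\delta$ with probability at most $2\delta+1/(2M)$. So the expected number of such arcs is $O(1)$. Conditioning on $g$ being a rounding at most doubles it. Lemma~\ref{lrepair} removes the bad arcs in expected time $O(N)$.
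\end{proof}

\section{Lower Bounds}\label{slower}

Both lower bounds prescribe the sums over upper left rectangles modulo one. Given $P\in\R^{m\times n}$, put $P_{0j}=P_{i0}=0$ and define $X=X(P)$ by
\[
x_{ij}=\{P_{ij}-P_{i-1,j}-P_{i,j-1}+P_{i-1,j-1}\}.
\]
For an integer matrix $Y$, let $D_{ij}=\sum_{a\le i}\sum_{b\le j}(x_{ab}-y_{ab})$ for $i\in[0..m]$ and $j\in[0..n]$. Then $D_{ij}\equiv P_{ij}\pmod1$. Moreover, $D_{ij}-D_{i-1,j}$ is the error in the first $j$ cells of row $i$, and $D_{ij}-D_{i,j-1}$ is the error in the first $i$ cells of column $j$.

\begin{lemma}\label{lwind}
Let $d_0,\dots,d_L\in\R$ satisfy $d_L=d_0$ and $d_l-d_{l-1}\equiv1/L\pmod1$ for all $l\in[1..L]$. Then $|d_l-d_{l-1}|\ge1-1/L$ for some $l$.
\end{lemma}

\begin{proof}
The differences sum to zero, so one of them is not positive. That one is at most $1/L-1$.
\end{proof}

\subsection{Initial Intervals}

\begin{proof}[Proof of Theorem~\ref{tmain}, lower bound]
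Let $L=mn+1$. List the cells as $p_1,\dots,p_{mn}$ by running through the rows from top to bottom in alternating directions, the last row from right to left. Let $p_0$ be the position in row $0$ above $p_1$, and let $p_L=(m,0)$. Consecutive positions are adjacent.

Put $P_{p_l}=l/L$ for $l\in[1..mn]$, and let $X=X(P)$. For any integer matrix $Y$ we have $D_{p_0}=D_{p_L}=0$, so Lemma~\ref{lwind} applies to $d_l=D_{p_l}$. It yields an initial interval with error at least $mn/(mn+1)$.
\end{proof}

\subsection{Arbitrary Intervals}

If all intervals of a row have small error, then its initial errors lie close to some center, which may depend on the rounding. We construct a matrix that contains an obstruction for every choice of centers.

\begin{proof}[Proof of Theorem~\ref{ttwo}]
We may assume $m=n=k^{6k+1}$, since further rows and columns can be filled with zeros. Let $L=k^2$, $\Gamma=\{0,\frac1L,\dots,\frac{L-1}L\}$ and $\kappa=|\Gamma|^k=k^{2k}$. Then $n=k\kappa^3$. Partition the matrix into $\kappa^6$ blocks of size $k\times k$.

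For each block $Q=I\times J$, choose $a^Q\in\Gamma^I$ and $b^Q\in\Gamma^J$ independently and uniformly at random. Say that $Q$ \emph{matches} a pair $(\alpha,\beta)\in\Gamma^n\times\Gamma^n$ if $\alpha$ agrees with $a^Q$ on $I$ and $\beta$ agrees with $b^Q$ on $J$. The expected number of pairs matched by no block is
\[
\kappa^{2\kappa^3}(1-\kappa^{-2})^{\kappa^6}\le\exp\big(\kappa^3(2\ln\kappa-\kappa)\big)<1.
\]
Fix a choice for which every pair is matched by some block.

Since $k$ is even, the $k\times k$ grid has a Hamiltonian cycle. In each block $Q$, number the cells from $0$ to $L-1$ along such a cycle. If $(i,j)$ has number $l$, put
\[
P_{ij}=l/L+a^Q_i+b^Q_j.
\]
Let $X=X(P)$. Let $Y$ be an integer matrix, and let $\Delta$ be its largest error in an interval of a row or column.

For fixed $i$, any two of the numbers $D_{ij}-D_{i-1,j}$, $j\in[0..n]$, differ by the error of an interval. So all of them lie within $\Delta/2$ of some number $\theta_i$. Likewise, for fixed $j$, all $D_{ij}-D_{i,j-1}$ lie within $\Delta/2$ of some $\varphi_j$. Let $\alpha_i$ be a multiple of $1/L$ nearest to $\theta_1+\dots+\theta_i$, and let $\beta_j$ be one nearest to $\varphi_1+\dots+\varphi_j$. Then $|\alpha_i-\alpha_{i-1}-\theta_i|\le1/L$ and $|\beta_j-\beta_{j-1}-\varphi_j|\le1/L$. Hence the numbers
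\[
D'_{ij}=D_{ij}-\alpha_i-\beta_j
\]
differ by at most $\Delta/2+1/L$ on adjacent cells.

Some block matches the fractional parts of $(\alpha,\beta)$. On its cell number $l$ we have $D'\equiv l/L\pmod1$. Lemma~\ref{lwind}, applied along its Hamiltonian cycle, gives $\Delta/2+1/L\ge1-1/L$. Thus $\Delta\ge2-4/k^2$.
\end{proof}

\end{document}
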